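\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\hSigma}{\widehat\Sigma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{A short proof that a Gaussian can be learned under halfspace truncation with optimal sample complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

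\begin{abstract}
We revisit the problem of learning a $d$-dimensional Gaussian, to total variation error $\eps$, from samples truncated to an unknown halfspace of mass $\alpha$. Liu, Sridharan, Steurer and Wiedmer (2026) solved it in the time of one empirical covariance computation, using $(d^2/\eps^2)\polylog(1/\alpha)$ samples if $\alpha\le0.99$ and $O(d^2/\eps^4)$ samples otherwise. Their proof is long and computer-assisted. We give a short elementary proof with the same runtime and a better sample bound: $O(d^2\eps^{-2}\log^3(e/\alpha))$ samples suffice for every $\alpha$.

The proof has two ingredients. One integral identity shows that the natural parameters of a standardized truncated Gaussian are Lipschitz functions of its skewness. One variance computation shows that an explicit average of the samples estimates the skewness and the truncation direction together.
\end{abstract}

\section{Introduction}

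A sample from a distribution is \emph{truncated} if we see only the draws that land in some survival set. For a high-dimensional Gaussian and a known survival set, Daskalakis, Gouleakis, Tzamos and Zampetakis \cite{DGTZ18} showed how to learn the distribution efficiently. Kontonis, Tzamos and Zampetakis \cite{KTZ19} treated unknown sets of bounded Gaussian surface area. For an unknown halfspace, Lee, Mehrotra and Zampetakis \cite{LMZ24} gave an algorithm that is polynomial in both $d$ and $1/\eps$.

Liu, Sridharan, Steurer and Wiedmer \cite{LSSW26} then showed that halfspace truncation costs essentially nothing. If the mass $\alpha$ of the halfspace is at most $0.99$, they need $(d^2/\eps^2)\polylog(1/\alpha)$ samples, and order $d^2/\eps^2$ is necessary even without truncation. On $n$ samples their runtime is $O(T(n,d))$, where $T(n,d)$ is the cost of multiplying a $d\times n$ matrix by its transpose.

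Their analysis rests on Mills ratio inequalities verified in Mathematica, with continued fractions of depth up to $81$. It also uses a preconditioning step, concentration of random tensors, eigenvector perturbation, and a separate argument for $\alpha$ near $1$. For $\alpha>0.99$ their bound is $O(d^2/\eps^4)$, and they leave open whether this can be improved \cite[Section 2]{LSSW26}. This suggests the following question.
\begin{center}
\emph{Is there one elementary argument that gives the rate $d^2/\eps^2$ for every halfspace?}
\end{center}

\subsection{Main contributions}

We give such an argument.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro}
A deterministic algorithm, given $n=O(d^2\eps^{-2}\log^3(e/\alpha))$ samples from $\cN(\mu,\Sigma)$ truncated to an unknown halfspace of mass $\alpha$, runs in time $O(T(n,d))$ and outputs $\hat\mu,\hSigma$ such that, with probability at least $0.99$,
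\[
\TV\big(\cN(\hat\mu,\hSigma),\cN(\mu,\Sigma)\big)\le\eps .
\]
\end{theorem}

\begin{remark}
This implies the guarantee of the main theorem of \cite{LSSW26} (their Theorems 1.1 and 5.1) in both regimes; see Table~\ref{tab}. We obtain it with a simpler algorithm than theirs. The algorithm sees only the samples, so a lower bound on $\alpha$ is needed only to choose $n$. Any constant below $1$ can replace the success probability $0.99$. We do not treat their further results on robustness and on two halfspaces.
\end{remark}

\begin{table}[ht]
\centering
\caption{Sample complexity under truncation to an unknown halfspace}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
Paper & $\alpha\le0.99$ & $\alpha>0.99$ & Runtime\\ \hline
\cite{LSSW26} & $O(d^2/\eps^2)\cdot\polylog(1/\alpha)$ & $O(d^2/\eps^4)$ & $O(T(n,d))$\\ \hline
This paper & $O(d^2/\eps^2)\cdot\log^3(1/\alpha)$ & $O(d^2/\eps^2)$ & $O(T(n,d))$\\ \hline
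\end{tabular}
\end{table}

\paragraph{Overview of the techniques and comparison to prior work.}
The plan is that of \cite{LSSW26}: reduce to a product distribution, find the threshold by inverting the skewness, and correct the sample mean and covariance along one direction. The correction formulas in our algorithm are also theirs. We carry out the plan differently in three places.
\begin{enumerate}
\item The computer-assisted inequalities are replaced by the identity \eqref{eq:key}. It gives the monotonicity of the skewness and a Lipschitz bound for its inversion at once.
\item The random contraction and the eigenvector computation are replaced by one affine equivariant average. It needs no preconditioning, and Markov's inequality is enough to analyze it.
\item We bound the error in the direction only after multiplying it by the skewness. This removes the case distinction on $\alpha$, and with it the rate $1/\eps^4$.
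\end{enumerate}
No lemma of \cite{LSSW26} is used. Beyond elementary probability, we need only Pinsker's inequality and, for the runtime, the Baur--Strassen theorem.

\subsection{Related work}

\paragraph{The skewness vector.}
For a standardized random vector $Y$, the vector $\E[\norm Y^2Y]$ is the multivariate skewness of M\'ori, Rohatgi and Sz\'ekely \cite{MRS94}. Its use as an affine equivariant estimator of a hidden direction is known for Gaussian mixtures \cite{Lop13,RNV25}. Its behavior for skew-normal laws, and its noise level on Gaussian data, are discussed in \cite{ZQDYZ26}. We need a finite-sample bound with explicit dependence on $d$, which we prove.

\paragraph{Moments of truncated Gaussians.}
Three-moment estimators in one dimension go back to Cohen \cite{Coh51}, and Barrow and Cohen \cite{BC54} proved that a related moment ratio is monotone. Our identity is a differential form of the classical method of comparing moments by counting sign changes of densities; see Karlin and Novikoff \cite{KN63}. Test functions that vanish at the boundary of the support are also the basis of score matching for nonnegative data \cite{Hyv07}.

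\paragraph{Other truncation sets.}
The recent preprint \cite{Gen26} uses low-degree moments to obtain polynomial-time algorithms for more general survival sets. We use nothing from it. Having seen only excerpts, we do not attempt a detailed comparison.

\section{Technical overview}\label{sec:overview}

\paragraph{The truncated distribution.}
In suitable affine coordinates a sample is $Y=(\xi,g_2,\dots,g_d)$, with independent coordinates. The $g_j$ are standard Gaussians, and $\xi$ is a truncated Gaussian rescaled to mean $0$ and variance $1$. The density of $\xi$ is proportional to $e^{-ax^2/2-bx}$ on a half-line $[-c,\infty)$. The untruncated Gaussian is determined by $a$, $b$ and the direction $e_1$.

\paragraph{The skewness determines the parameters.}
Take two different densities of this form. Where both are positive, the logarithm of their ratio is a quadratic. So their difference changes sign at most three times: at the roots of the quadratic and at the larger endpoint. If they had the same skewness $s=\E\xi^3$, their difference would be orthogonal to all cubics, which requires four sign changes. To make this quantitative, we differentiate the density along the family and test it against the cubic that vanishes at these three points. The result is an integral of a nonnegative function that is easy to bound from below.

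\paragraph{Sample complexity.}
We have $\E[(\norm Y^2-d)Y]=se_1$. The factors $\norm Y^2-d$ and $\norm Y$ both have size about $\sqrt d$, so an average of $n$ copies has error $O(\delta)$, where $\delta=d/\sqrt n$. This gives $s$ up to $O(\delta)$ and $e_1$ up to $O(\delta/s)$. The second bound is poor when $s$ is small. However, the corrections made along the estimated direction then have size $O(s)$, so the two effects cancel.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the one-dimensional estimates, Section~\ref{sec:canon} the change of coordinates, and Section~\ref{sec:proof} the algorithm and its analysis.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute constants. We write $\norm\cdot$ for the Euclidean or spectral norm and $\norm\cdot_F$ for the Frobenius norm. For a random number or vector, $\norm X_{L^p}=(\E\norm X^p)^{1/p}$. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$.

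Arithmetic operations, comparisons, square roots and evaluations of $\varphi$ and $\Phi$ have unit cost. (The algorithm makes only $O(\log n)$ such evaluations.) As usual for matrix multiplication, $T(n,d)$ counts the operations of a straight-line program that computes $ZZ^\top$ from $Z\in\R^{d\times n}$. In particular $T(n,d)\gtrsim nd$.

\subsection{The one-dimensional truncated Gaussian}

For $t\in\R$, let $Z_t$ be a standard Gaussian conditioned on $[t,\infty)$, a set of mass $\alpha=1-\Phi(t)$. Define
\[
h=\E Z_t,\quad a=\Var Z_t,\quad \xi_t=\frac{Z_t-h}{\sqrt a},\quad s=\E\xi_t^3,\quad b=h\sqrt a,\quad c=\frac{h-t}{\sqrt a}>0 .
\]
These depend on $t$, and a prime denotes $d/dt$. (In the notation of \cite{LSSW26}, $t=-\gamma$, $a=\kappa_2(\gamma)$ and $s=-\mathrm{skew}(\gamma)$.) The density of $\xi_t$ is
\begin{equation}\label{eq:density}
f_t(x)=\exp\big(-\tfrac12ax^2-bx-\ell\big)\qquad\text{on }[-c,\infty),
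\end{equation}
where $\ell=\ell(t)$ is a normalizing constant. All of $a,b,c,\ell,s$ are smooth in $t$.

The variable $Z_t-t$ has density proportional to $e^{-tx-x^2/2}$ on $[0,\infty)$, with total integral $\alpha/\varphi(t)$. Its $j$-th cumulant is therefore $(-d/dt)^j\log(\alpha/\varphi(t))$. The first four cumulants are $h-t$, $a$, $a^{3/2}s$ and $a^2(\E\xi_t^4-3)$, so
\begin{gather}
h=\varphi(t)/\alpha,\qquad 1-a=h'=h(h-t),\qquad a^{3/2}s=-a'=h\big((h-t)(2h-t)-1\big),\label{eq:formulas}\\
s'=\sqrt a\,\big(3-\E\xi_t^4+\tfrac32s^2\big).\label{eq:sprime}
\end{gather}
In particular $b>0$, $h'>0$ and $0<a<1$. We first record some rough bounds.

\begin{lemma}\label{lem:rough}
The following hold uniformly in $t\in\R$.
\begin{enumerate}
\item[(i)] $\E\xi_t^8\lesssim1$, and $|s|,|s'|\lesssim1$.
\item[(ii)] $b\lesssim1$ and $1/a\lesssim\log(e/\alpha)$.
\item[(iii)] $f_t\gtrsim1$ on $[0,1]$.
\item[(iv)] $1-a+b+|s|\lesssim1/|t|$ if $t\le-1$.
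\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=Z_t$ if $t\le1$, and $U=t(Z_t-t)$ if $t>1$. In the first case the density of $U$ is at most $\varphi(x)/(1-\Phi(1))$. In the second it is proportional to $e^{-x-x^2/(2t^2)}$ on $[0,\infty)$, with total integral at least $\int_0^\infty e^{-x-x^2/2}dx$. In both cases the density is $O(e^{-|x|})$. Hence $\E U^8\lesssim1$, and $\Var U\asymp1$ because a bounded density cannot concentrate near its mean. Since $\xi_t$ is the standardization of $U$, we get $\E\xi_t^8\lesssim1$, and (i) follows by \eqref{eq:sprime}.

The same bounds on $U$ give $a\asymp\max\{1,t\}^{-2}$ and $h\lesssim\max\{1,t\}$. This proves (ii), as $\alpha\le e^{-t^2/2}$ for $t\ge0$.

Since $a,b\lesssim1$, we have $f_t\asymp e^{-\ell}$ on $[-2,2]\cap[-c,\infty)$. By Chebyshev's inequality this interval has probability at least $3/4$, so $e^{-\ell}\gtrsim1$. It contains $[0,1]$, which gives (iii).

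For $t\le-1$ we have $h\le2\varphi(t)$ and $a\asymp1$. By \eqref{eq:formulas}, the sum in (iv) is $O(t^2\varphi(t))=O(1/|t|)$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:key}
The function $s$ is positive and strictly increasing. For all $t_1,t_2,t\in\R$,
\[
|a(t_1)-a(t_2)|+|b(t_1)-b(t_2)|\lesssim|s(t_1)-s(t_2)|
\qquad\text{and}\qquad 1-a(t)+b(t)\lesssim s(t).
\]
\end{lemma}

\begin{proof}
Let $p$ be a fixed polynomial of degree at most $3$, and let $p_3$ be its coefficient of $x^3$. The mean and variance of $\xi_t$ do not depend on $t$, so $\E p(\xi_t)$ has derivative $p_3s'$. We can also differentiate $\int_{-c}^\infty pf_t$ by Leibniz's rule, using \eqref{eq:density}. This gives
\[
p_3\,s'=\E\big[p(\xi_t)q(\xi_t)\big]+c'\,p(-c)f_t(-c),
\qquad\text{where } q(x)=-\tfrac12a'x^2-b'x-\ell' .
\]
Now fix $t$ and take $p(x)=(x+c)q(x)$. The boundary term vanishes, and we obtain
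\begin{equation}\label{eq:key}
-\tfrac12\,a's'=\E\big[(\xi_t+c)\,q(\xi_t)^2\big].
\end{equation}
The integrand is nonnegative because $\xi_t\ge-c$. Keep only the part with $\xi_t\in[0,1]$, and use $c>0$ and Lemma~\ref{lem:rough}(iii):
\begin{equation}\label{eq:coercive}
-a's'\;\gtrsim\;\int_0^1x\,q(x)^2\,dx\;\gtrsim\;(|a'|+|b'|)^2 .
\end{equation}
The last step holds because the integral is a fixed positive definite quadratic form in the three coefficients of $q$.

Since $h=b/\sqrt a$ and $h'>0$, the derivatives $a'$ and $b'$ never vanish together. So $a's'<0$ for every $t$, and $a'$ has constant sign. As $a<1$ and $a\to1$ for $t\to-\infty$, this sign is negative. Hence $s'>0$, and dividing \eqref{eq:coercive} by $|a'|+|b'|$ gives $|a'|+|b'|\lesssim s'$. Integration proves the first inequality. By Lemma~\ref{lem:rough}(iv), $(a,b,s)\to(1,0,0)$ as $t\to-\infty$, which gives $s>0$ and the second inequality.
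\end{proof}

\subsection{Two standard facts}

\begin{fact}\label{fact:tv}
Let $\Sigma,\hSigma\succ0$, $m=\norm{\Sigma^{-1/2}(\hat\mu-\mu)}$ and $\Delta=\Sigma^{-1/2}(\hSigma-\Sigma)\Sigma^{-1/2}$. Then
\[
\TV\big(\cN(\hat\mu,\hSigma),\cN(\mu,\Sigma)\big)\le m+2\norm\Delta_F .
\]
\end{fact}

\begin{proof}
We may assume $\norm\Delta_F\le1/2$. If $\lambda_j$ are the eigenvalues of $\Delta$, twice the Kullback--Leibler divergence is $m^2+\sum_j(\lambda_j-\log(1+\lambda_j))\le m^2+\norm\Delta_F^2$. Apply Pinsker's inequality.
\end{proof}

\begin{fact}[Baur and Strassen \cite{BS83}]\label{fact:bs}
A straight-line program that computes a rational function with $L$ arithmetic operations can be converted into one that computes all its first partial derivatives with $O(L)$ operations.
\end{fact}

\section{Properties of halfspace truncated Gaussians}\label{sec:canon}

We need only the following normal form, which also underlies \cite[Section 4.1]{LSSW26}.

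\begin{lemma}\label{lem:canon}
Let $\Sigma\succ0$, let $H$ be a halfspace of mass $\alpha$ under $\cN(\mu,\Sigma)$, and define $t$ by $\alpha=1-\Phi(t)$. Some invertible affine map sends the truncated distribution to the law of
\[
Y=(\xi_t,g_2,\dots,g_d),
\]
where the coordinates are independent and $g_j\sim\cN(0,1)$. The same map sends $\cN(\mu,\Sigma)$ to
\[
\cN\big(-\rho e_1,\;I+\beta e_1e_1^\top\big),\qquad\text{where }\rho=\frac ba,\quad\beta=\frac1a-1 .
\]
\end{lemma}

\begin{proof}
Apply $x\mapsto\Sigma^{-1/2}(x-\mu)$ and then an orthogonal map, so that the Gaussian becomes $\cN(0,I)$ and $H$ becomes $\{x_1\ge t\}$. Then replace $x_1$ by $(x_1-h)/\sqrt a$.
\end{proof}

The vector $Y$ has mean $0$ and covariance $I$. By independence, its only nonzero third moment $\E Y_iY_jY_k$ is $\E Y_1^3=s$. Lemma~\ref{lem:rough}(i) gives $\norm Y_{L^8}^2\le\sum_j\norm{Y_j}_{L^8}^2\lesssim d$. In summary, for every fixed matrix $B$,
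\begin{equation}\label{eq:Y}
\E\big[(Y^\top BY)\,Y\big]=sB_{11}e_1
\qquad\text{and}\qquad
\norm Y_{L^8}\lesssim\sqrt d .
\end{equation}

\section{Proof of the main result}\label{sec:proof}

\begin{theorem}[Full statement of Theorem~\ref{thm:intro}]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Sigma\succ0$, let $H$ be a halfspace of mass $\alpha$ under $\cN(\mu,\Sigma)$, let $0<\eps\le1$, and let
\[
n\ge C\,\frac{d^2}{\eps^2}\log^3\frac e\alpha .
\]
Given $2n$ independent samples from $\cN(\mu,\Sigma)$ truncated to $H$, Algorithm~1 runs in time $O(T(n,d))$. With probability at least $0.99$, its output satisfies $\TV(\cN(\hat\mu,\hSigma),\cN(\mu,\Sigma))\le\eps$.
\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.} \emph{Input:} samples $x_1,\dots,x_{2n}\in\R^d$.
\begin{enumerate}
\item Compute $\bar x=\frac1n\sum_{i=1}^nx_i$, \ $M=\frac1n\sum_{i=1}^n(x_i-\bar x)(x_i-\bar x)^\top$ and $B=M^{-1}$.
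\item With $z_i=x_{n+i}-\bar x$, compute $v=\frac1n\sum_{i=1}^n(z_i^\top Bz_i-d)\,z_i$.
\item Set $r=\sqrt{v^\top Bv}$ and $u=v/r$. (If $v=0$, set $u=0$.)
\item Let $\hat t$ minimize $|s(\cdot)-r|$ over the grid $\{j/\sqrt n: j\in\mathbb Z,\ |j|\le n\}$.
\item Output $\hat\mu=\bar x-\rho(\hat t)\,u$ and $\hSigma=M+\beta(\hat t)\,uu^\top$.
\end{enumerate}
\end{minipage}}
\end{center}

For $n>d$ the matrix $M$ is almost surely invertible, and $\hSigma\succeq M\succ0$.

The algorithm is affine equivariant. If each sample $x$ is replaced by $Ax+y$ with $A$ invertible, the numbers $z_i^\top Bz_i$, $r$ and $\hat t$ do not change, and $u$ becomes $Au$. The output becomes $(A\hat\mu+y,\,A\hSigma A^\top)$. Total variation distance is invariant under such maps, so by Lemma~\ref{lem:canon} we may assume that the samples are copies of $Y$ and that
\[
\mu=-\rho e_1,\qquad\Sigma=I+\beta e_1e_1^\top=\mathrm{diag}(1/a,1,\dots,1).
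\]
From now on $a,b,s,\rho,\beta$ are the values at the true threshold $t$, and $\hat a,\hat b,\hat s,\hat\rho,\hat\beta$ are the values at $\hat t$. Put $\delta=d/\sqrt n$. In the next three lemmas we assume
\begin{equation}\label{eq:small}
\delta\le\delta_0\,a\qquad\text{and}\qquad t\le\sqrt n,
\end{equation}
where $\delta_0>0$ is a sufficiently small absolute constant. No implied constant depends on $\delta_0$.

\subsection{Estimating the skewness vector}

\begin{lemma}\label{lem:stat}
With probability at least $0.99$,
\begin{equation}\label{eq:event}
\sqrt d\,\norm{\bar x}+\norm{M-I}_F+\norm{B-I}_F+\norm{v-se_1}\lesssim\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\frac1n\sum_{i=1}^nx_ix_i^\top$. We have $\E[d\norm{\bar x}^2]=\delta^2$ and $\E\norm{S-I}_F^2\le\E\norm Y^4/n\lesssim\delta^2$. Since $M=S-\bar x\bar x^\top$, Markov's inequality shows that $\sqrt d\norm{\bar x}+\norm{M-I}_F\lesssim\delta$ with probability at least $0.995$. Fix $x_1,\dots,x_n$ in this event. As $\delta$ is small, $\norm B\le2$, and so
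\[
\norm{B-I}_F=\norm{B(I-M)}_F\lesssim\delta,\qquad|\tr B-d|\le\sqrt d\,\norm{B-I}_F\lesssim\sqrt d\,\delta .
\]
The vector $v$ is now an average of $n$ independent copies of $Rz$, where $z=Y-\bar x$ and $R=z^\top Bz-d$.

\textbf{Bias.}
We have $|\E R|=|\tr B-d+\bar x^\top B\bar x|\lesssim\sqrt d\,\delta$. By \eqref{eq:Y},
\[
\E v=\E[RY]-(\E R)\,\bar x=sB_{11}e_1-2B\bar x-(\E R)\,\bar x .
\]
Since $s\lesssim1$, $|B_{11}-1|\lesssim\delta$ and $\norm{\bar x}\lesssim\delta/\sqrt d$, it follows that $\norm{\E v-se_1}\lesssim\delta$.

\textbf{Variance.}
Let $G\sim\cN(0,I)$ be obtained from $Y$ by replacing its first coordinate with an independent standard Gaussian $g_1$. Then
\[
R=(G^\top BG-\tr B)+(\tr B-d)+(z-G)^\top B(z+G).
\]
We claim that each of the three terms has $L^4$ norm $O(\sqrt d)$. In an eigenbasis of $B$, the first is a sum of $d$ independent centered variables with bounded fourth moments, so its fourth moment is $O(d^2)$. The second was bounded above. For the third, $z-G=(\xi_t-g_1)e_1-\bar x$ has $L^8$ norm $O(1)$ and $z+G$ has $L^8$ norm $O(\sqrt d)$, so Cauchy--Schwarz applies. Hence
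\[
\E\norm{v-\E v}^2\le\frac1n\,\E\big[R^2\norm z^2\big]\le\frac1n\,\norm R_{L^4}^2\norm z_{L^4}^2\lesssim\frac{d^2}n=\delta^2 .
\]
By Markov's inequality, $\norm{v-\E v}\lesssim\delta$ with conditional probability at least $0.995$.
\end{proof}

\subsection{Recovering the skewness and the direction}

\begin{lemma}\label{lem:dir}
If \eqref{eq:event} holds, then $\norm u\le2$, \ $|\hat s-s|\lesssim\delta$ and $\hat s\,\norm{u-e_1}\lesssim\delta$.
\end{lemma}

\begin{proof}
First, $\norm u^2\le\norm M\cdot u^\top Bu\le4$. Next, $r=\norm{B^{1/2}v}$ and $\norm{B^{1/2}-I}\le\norm{B-I}$, so
\[
|r-s|\le\norm{B^{1/2}}\,\norm{v-se_1}+s\,\norm{B^{1/2}-I}\lesssim\delta .
\]
The grid point $t_*$ nearest to $t$ satisfies $|s(t_*)-s|\lesssim1/\sqrt n\le\delta$. This follows from Lemma~\ref{lem:rough}(i) if $|t|\le\sqrt n$, and from Lemma~\ref{lem:rough}(iv) if $t<-\sqrt n$. By the choice of $\hat t$, we get $|\hat s-r|\le|s(t_*)-r|\lesssim\delta$, and therefore $|\hat s-s|\lesssim\delta$. Finally, since $v=ru$,
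\[
\hat s\,(u-e_1)=(\hat s-r)\,u+(v-se_1)+(s-\hat s)\,e_1,
\]
and each term on the right has norm $O(\delta)$.
\end{proof}

\subsection{Recovering the mean and covariance}

\begin{lemma}\label{lem:param}
If \eqref{eq:event} holds, then $\TV(\cN(\hat\mu,\hSigma),\cN(\mu,\Sigma))\lesssim\delta/a^{3/2}$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:key} and~\ref{lem:dir} give $|\hat a-a|+|\hat b-b|\lesssim\delta$, so $\hat a\ge a/2$ by \eqref{eq:small}. Using $b\lesssim1$, and then $1-\hat a+\hat b\lesssim\hat s$ from Lemma~\ref{lem:key}, we obtain
\[
|\hat\rho-\rho|+|\hat\beta-\beta|\lesssim\frac\delta{a^2},
\qquad
(\hat\rho+\hat\beta)\,\norm{u-e_1}\lesssim\frac{\hat s}a\,\norm{u-e_1}\lesssim\frac\delta a .
\]
Now write
\begin{align*}
\hat\mu-\mu&=\bar x-(\hat\rho-\rho)\,e_1-\hat\rho\,(u-e_1),\\
\hSigma-\Sigma&=(M-I)+(\hat\beta-\beta)\,e_1e_1^\top+\hat\beta\,(uu^\top-e_1e_1^\top).
\end{align*}
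We have $\norm{uu^\top-e_1e_1^\top}_F\le3\norm{u-e_1}$, \ $\norm{\Sigma^{-1/2}}\le1$ and $\Sigma^{-1/2}e_1=\sqrt a\,e_1$. Term by term, this gives
\[
\norm{\Sigma^{-1/2}(\hat\mu-\mu)}\lesssim\delta+\frac\delta{a^{3/2}}+\frac\delta a,
\qquad
\norm{\Sigma^{-1/2}(\hSigma-\Sigma)\Sigma^{-1/2}}_F\lesssim\delta+\frac\delta a+\frac\delta a .
\]
Fact~\ref{fact:tv} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Sample complexity.}
By Lemma~\ref{lem:rough}(ii) and the assumption on $n$,
\[
\frac\delta a\le\frac\delta{a^{3/2}}\lesssim\frac{d\,\log^{3/2}(e/\alpha)}{\sqrt n}\le\frac\eps{\sqrt C} .
\]
Also $t\le\sqrt{2\log(1/\alpha)}\le\sqrt n$ if $C\ge2$. So for $C$ large enough \eqref{eq:small} holds, and Lemmas~\ref{lem:stat} and~\ref{lem:param} bound the error by $\eps$ with probability at least $0.99$.

\textbf{Runtime.}
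Since $n\ge d^2$, we have $T(n,d)\gtrsim nd\ge d^3$. Step 1 therefore costs $O(T(n,d))$, including the inversion. For step 2, let $Z$ be the matrix with columns $z_i$. The polynomial $\tr(BZZ^\top)$ can be evaluated with $T(n,d)+O(d^2)$ operations, and for symmetric $B$ its gradient in $Z$ is $2BZ$. By Fact~\ref{fact:bs} we obtain $BZ$ in time $O(T(n,d))$, and from it $v$ in time $O(nd)$. Since $s$ is increasing, step 4 is a binary search with $O(\log n)$ evaluations of \eqref{eq:formulas}. Steps 3 and 5 cost $O(d^2)$.
\end{proof}

\end{document}
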